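\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{enumeratea}{\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em,itemsep=1ex]}{\end{enumerate}}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}\newcommand{\pr}{\mathbb{P}}
\newcommand{\dR}{\mathbb{R}}\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}\newcommand{\dd}{\mathrm{d}}
\newcommand{\ga}{\alpha}\newcommand{\gc}{\gamma}\newcommand{\gl}{\lambda}
\newcommand{\gk}{\kappa}\newcommand{\gd}{\delta}\newcommand{\eps}{\varepsilon}
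\newcommand{\vt}{\vartheta}\newcommand{\gL}{\Lambda}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}\newcommand{\sS}{\mathsf{S}}\newcommand{\sK}{\mathsf{K}}
\newcommand{\sa}{\mathsf{a}}\newcommand{\sbb}{\mathsf{b}}
\newcommand{\uF}{\underline F}\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\var}{Var}

\title[Hopcount beyond the mean-field regime]{A Phase Transition for the Hopcount in Long-Range First-Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the number of edges on geodesics in long-range first-passage percolation on $\dZ^d$, with exponential weights of mean $|x-y|^\ga$, for $d<\ga<2d$. We find the joint limit law of the passage time and the hopcount between $0$ and $x$ for an open dense set of limiting values of $\log\log|x|$ modulo $\log(2d/\ga)$. The law changes at $\ga=\sqrt2\,d$. Below this value the hopcount is Gaussian, has variance of the order of its mean, and is independent of the passage time, as in the mean-field model. Above it the fluctuations have a larger scale, and the limit is an explicit series of Gumbel, exponential and chi-square variables. The proof rests on a regularity theory for the log-periodic growth profile, which we show to be strictly concave with a locally Lipschitz derivative.
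\end{abstract}
\maketitle

\section{Introduction}
First-passage percolation (FPP) equips a graph with independent random edge lengths and asks about the resulting shortest paths~\cite{HW65}. The two basic statistics of a shortest path are its total length, the passage time, and its number of edges, the hopcount. On the complete graph, the passage time has extreme-value fluctuations, the hopcount is asymptotically normal with variance proportional to its mean, and the two are asymptotically independent~\cite{Jan99,BvdH12}. Dey and Kim~\cite{DK26} showed that this picture persists for a large class of spatial kernels. Their class includes exponential weights of mean $|x-y|^\ga$ on the $d$-dimensional torus when $\ga<d$, where the geodesic looks like a random walk.

For $\ga>d$ the geometry cannot be averaged out. Chatterjee and Dey~\cite{CD16} proved that for $d<\ga<2d$ the passage time between $0$ and $x$ in $\dZ^d$ is $(\log|x|)^{\Delta+o(1)}$, where $\Delta=1/\log_2(2d/\ga)$. Efficient paths are then hierarchical. One edge covers almost all of the distance, two shorter edges cover almost all of what remains, and so on. This leads to the question:
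\emph{does the mean-field hopcount law survive when geometry governs the geodesic, and what replaces it when it fails?}

We show that it survives for $\ga<\sqrt2\,d$ and fails for $\ga>\sqrt2\,d$. The limit theorems hold in every dimension, at those scales where a deterministic growth profile has nonzero curvature. We prove that these scales form an open dense set. We do not prove that they are all scales; see Remark~\ref{rem:limits}.

\subsection{The model}
Fix $d\ge1$, a norm $|\cdot|$ on $\dR^d$, and $\ga\in(d,2d)$. Give each pair of distinct $x,y\in\dZ^d$ an independent exponential weight $W_{xy}$ of rate $J(x-y):=|x-y|^{-\ga}$. Let $T(x,y)$ be the least total weight of a path from $x$ to $y$. The minimizing path is almost surely unique, and $H(x,y)$ denotes its number of edges. Put
\begin{align*}
\gc:=d/\ga\in(\tfrac12,1),\qquad \gl:=2\gc\in(1,2),\qquad \gk:=\log_2\gl=1/\Delta .
\end{align*}
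The volume of the metric ball, its mean, and the convolution square of the mean are
\begin{align*}
V(t):=\#\{x:T(0,x)\le t\},\qquad F(t):=\E V(t),\qquad \Psi(t):=\int_0^tF(a)F(t-a)\,\dd a .
\end{align*}

\subsection{Main Results}
The first theorem describes the function that sets all scales.

\begin{theorem}[The growth profile]\label{thm:profile}
The limit $\phi(t):=\lim_{k\to\infty}\gl^{-k}\log F(2^kt)$ exists and is positive for $t>0$. It satisfies $\phi(2t)=\gl\phi(t)$ and $\log F(t)=\phi(t)+O(\log t)$.
\begin{enumeratea}
\item The function $\phi$ is increasing and strictly concave, and $\phi'$ is locally Lipschitz on $(0,\infty)$.
\item The set of \emph{curved phases} $\cC:=\{\tau>0:\phi''(\tau)\text{ exists and is negative}\}$ is open and dense, and $\phi\in C^2(\cC)$. There is a constant $C_*>0$ such that, as $k\to\infty$ with $2^{-k}t$ in a compact subset of $\cC$,
\begin{align}\label{eq:sharpF}
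F(t)\sim C_*\,|\phi''(t)|^{d/(4d-2\ga)}e^{\phi(t)}.
\end{align}
\end{enumeratea}
\end{theorem}

Define $t_x$ by $\Psi(t_x)=|x|^\ga$, and set
\begin{align*}
\beta_x:=\phi'(t_x)/\gc,\qquad \overline T_x:=\beta_x\bigl(T(0,x)-t_x\bigr),\qquad H_x:=H(0,x).
\end{align*}
We will see that $\phi(t_x)=d\log|x|+O(\log\log|x|)$. Hence $t_x\asymp(\log|x|)^\Delta$ and $1/\beta_x\asymp(\log|x|)^{\Delta-1}$. Let $G$ be standard Gumbel, let $Z,Z_{ji}$ be standard normal, and let $E_{ji}$ be unit exponential, all independent.

\begin{theorem}[Passage time and hopcount]\label{thm:main}
There is a continuous function $\chi$ on $\cC$ with $\chi(2t)=2\chi(t)$ and $\chi(t)\asymp t$, which is $C^2$ if $\ga\ge\sqrt2\,d$, such that the following holds. Let $|x|\to\infty$ with $2^{-k}t_x\to\tau\in\cC$ for some integers $k=k(x)$. When $\ga\ge\sqrt2\,d$, put
\begin{align*}
\sa:=\chi'(\tau),\qquad \sbb:=\frac{\chi''(\tau)\phi'(\tau)}{2|\phi''(\tau)|}.
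\end{align*}
\begin{enumeratea}
\item If $\ga<\sqrt2\,d$, there is a continuous $\sigma:\cC\to(0,\infty)$ such that
\begin{align*}
\Bigl(\overline T_x,\ \frac{H_x-\chi(t_x)}{\sqrt{t_x}}\Bigr)\Rightarrow\bigl(-G,\ \sigma(\tau)Z\bigr).
\end{align*}
\item If $\ga=\sqrt2\,d$, then
\begin{align*}
\Bigl(\overline T_x,\ \frac{\beta_x(H_x-\chi(t_x))}{\sqrt{\log_2t_x}}\Bigr)\Rightarrow\bigl(-G,\ \sqrt{\sa^2+2\sbb^2}\,Z\bigr).
\end{align*}
\item If $\ga>\sqrt2\,d$, there are constants $m_x=\chi(t_x)+O(1/\beta_x)$ such that
\begin{align*}
\bigl(\overline T_x,\ \beta_x(H_x-m_x)\bigr)\Rightarrow(-G,\ -\sa G+\Xi),\qquad
\Xi:=\sum_{j\ge0}\gc^j\sum_{i=1}^{2^j}\bigl[\sbb(Z_{ji}^2-1)-\sa(E_{ji}-1)\bigr].
\end{align*}
\end{enumeratea}
\end{theorem}

The larger scale in (c) is really attained, and this statement involves no curvature condition.

\begin{theorem}[Failure of the diffusive scale]\label{thm:lower}
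If $s_x=o((\log|x|)^{\Delta-1})$, then no choice of constants $m_x$ makes $(H_x-m_x)/s_x$ tight as $|x|\to\infty$. In particular, for $\ga>\sqrt2\,d$ the fluctuations of $H_x$ are not of order $\sqrt{t_x}$.
\end{theorem}

\begin{remark}\label{rem:limits}
The condition on $x$ in Theorem~\ref{thm:main} says that $\gl^{-k}d\log|x|\to\phi(\tau)$. It therefore restricts only the limit of $\log\log|x|$ modulo $\log\gl$, to an open dense subset of the circle. It plays the role of a direction of curvature in nearest-neighbor FPP~\cite{New95}. Two points are left open. We expect that $\cC=(0,\infty)$, but we do not prove that its complement is null. We also do not exclude $\sa=\sbb=0$ at a given phase. At every other phase the hopcount limit in (c) is non-Gaussian, and it depends on $G$ when $\sa\ne0$.
\end{remark}

\subsection{Proof mechanism}
A geodesic from $0$ to a distant $x$ stays near $0$, crosses one long edge, and then stays near $x$. The total hazard of such bridges is $|x|^{-\ga}V*V'(t)$, where $V'$ is an independent copy of $V$. Summing over $x$ gives a closed equation for $V$. That equation is homogeneous of degree $\gc<1$ in $V$, so it forgets the randomness near the origin. The outcome is $F\sim c_*(F*F)^\gc$, together with a branching recursion for the hopcount (Proposition~\ref{prop:marked}).

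In this recursion a time $t$ loses an amount of order $t^{1-\gk}$ and splits into two parts. The split is governed by the second differences of $\log F$. First-order asymptotics say nothing about these, and errors in the equation are amplified by the factor $\gl$ at each doubling of time. Section~\ref{sec:profile} overcomes this and shows that at curved phases the split is Gaussian, of width $t^{1-\gk/2}$.

The first-order effect of an uneven split on the hopcount cancels between the two parts. Each of the $2^j$ splits at depth $j$ therefore changes the hopcount by about $\gc^jt^{1-\gk}$. The variances sum to $t^{2-2\gk}\sum_j(2\gc^2)^j$. The many short edges dominate this sum when $2\gc^2>1$, and the few long edges dominate it when $2\gc^2<1$.

\subsection{Related work}
For $\ga<d$, first-order results on the torus are due to van der Hofstad and Lodewijks~\cite{vdHL}, who also asked about hopcounts. Fluctuations in that range are in~\cite{DK26}, and our marked first-bridge formula is of the kind used there. The one-dimensional linear regime is treated in~\cite{CD26}, and a version with vertex weights in~\cite{CDK26}. We know of no earlier limit law for the hopcount when $d<\ga<2d$.

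The binary hierarchy and the exponent $\Delta$ were found by Biskup~\cite{Bis04} for long-range percolation, where hopcount and distance coincide. Biskup and Lin~\cite{BL19} and Biskup and Krieger~\cite{BK21} obtained a continuous log-periodic profile for that model and asked about lower-order terms. Bounding the volume by its own convolution is a method of Trapman~\cite{Tra10} and of~\cite{CD16}. Hallatschek and Fisher~\cite{HF14} used a similar self-consistency heuristically.

We borrow several general ideas: contraction in Thompson's metric~\cite{Tho63}, the Shapley--Folkman argument~\cite{Sta69}, and improvement of flatness by quadratic approximation~\cite{Caf89}. Transitions between normal and non-normal limits are familiar for random fragmentation trees~\cite{JN08}.

\subsection{Notation}
Constants $c,C>0$ and $\vt\in(0,1)$ may change from line to line. We write $f:=\log F$, $\eps_k:=\gl^{-k}$ and $\gL_\rho:=\{x\in\dZ^d:|x|\le\rho\}$. The symbol $*$ denotes ordinary convolution of functions. All paths are self-avoiding. A prime on $V$, $T$ or $H$ marks an independent copy, and $\E'$ integrates over that copy only.

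\subsection{Structure of the paper}
Section~\ref{sec:prelim} gives first-order growth, and Section~\ref{sec:two} derives the recursion. Section~\ref{sec:profile} proves Theorem~\ref{thm:profile}. Section~\ref{sec:hop} proves Theorems~\ref{thm:lower} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Path counts and the concave majorant}
The density of $W_{xy}$ is at most $J(x-y)$. So the expected number of $n$-edge paths from $0$ of weight at most $t$ is at most $(Ct)^n/n!$. It follows that $0\le f(t)\le Ct$, that $F$ is continuous, and that for some $C_0$,
\begin{align}\label{eq:hops}
\sum_{n>C_0t}n^4(Ct)^n/n!\le e^{-t},\qquad t\ge1.
\end{align}
We use the BK inequality~\cite{vdBK85}: for decreasing events witnessed by finitely many weights, the probability that they occur on disjoint edge sets is at most the product of their probabilities. Since the geodesics from $0$ form a tree, it gives $\E V(t)^2\le F(t)^3$. It also bounds the probability that a path of weight at most $t$ from $0$ to $x$ crosses the directed edge $(u,v)$ by
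\begin{align}\label{eq:cut}
tJ(u-v)\sum_{a=0}^{\lceil t\rceil}\pr(T(0,u)\le a)\,\pr(T(v,x)\le t+1-a).
\end{align}

Let $V(t,\rho)$ count the vertices reached from $0$ by time $t$ using paths inside $\gL_\rho$. Let $V^\out(t,\rho)$ count those joined to $0$ by some path of weight at most $t$ that leaves $\gL_\rho$, and let $F^\out$ be its mean. Put $\Theta(t):=\max_{0\le a\le t+1}F(a)F(t+1-a)$.

A path to $x$ with at most $C_0t$ edges has an edge of length at least $|x|/(C_0t)$. Sum~\eqref{eq:cut} over such edges, and use $\sum_{x\ne0}\min(1,A|x|^{-\ga})\le CA^\gc$. Argue in the same way for a path that leaves $\gL_\rho$. For $t\ge2$ and $a\le t+1$ we get
\begin{align}\label{eq:upper}
F(t)\le t^C\Theta(t)^\gc,\qquad F^\out(a,\rho)\le t^C\rho^{d-\ga}\Theta(a)+e^{-t}.
\end{align}

Let $\bar f$ be the least concave majorant of $f$ on $[0,\infty)$. It is nondecreasing and Lipschitz. By~\eqref{eq:upper}, $f(t)\le\gl\bar f(t/2)+C\log(2+t)$. The right side is concave, so
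\begin{align}\label{eq:fbar}
\bar f(t)\le\gl\bar f(t/2)+C\log(2+t).
\end{align}
Hence $\phi(t):=\lim_k\gl^{-k}\bar f(2^kt)$ exists, locally uniformly. Lemma~\ref{lem:first} will show that this is the function of Theorem~\ref{thm:profile}. It is concave and nondecreasing, and $\phi(2t)=\gl\phi(t)$. Uniformly for $a\le t+1$,
\begin{align}\label{eq:firstupper}
\bar f(a)\ge\phi(a)-C\log(2+a),\qquad f(a)\le\phi(a)+o(t^\gk),\qquad \log\Theta(a)\le\phi(a)/\gc+o(t^\gk).
\end{align}

\subsection{Bridges}\label{sec:bridges}
Fix $\rho$ and $|x|\ge4\rho$. A \emph{bridge path} from $0$ to $x$ consists of a path in $\gL_\rho$, one edge, and a path in $x+\gL_\rho$. Let $\widehat T_x\ge T(0,x)$ be the least weight of a bridge path. Let $\widehat V:=V(\cdot,\rho)$, let $\widehat V'$ be the corresponding count around $x$, and put $\widehat A:=\widehat V*\widehat V'$. If $u$ and $v$ are reached inside the two boxes at times $a_u$ and $a_v'$, then $\widehat A(t)=\sum_{u,v}(t-a_u-a'_v)_+$. Given the weights inside the two boxes, therefore,
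\begin{align}\label{eq:cox}
\pr(\widehat T_x>t\mid\text{boxes})=\exp\bigl(-(1+O(\rho/|x|))J(x)\widehat A(t)\bigr).
\end{align}
Now condition only on the weights inside $\gL_\rho$. We can partition $\dZ^d$ into at most $C\rho^d$ residue classes so that the variables $\widehat T_x$ within each class are independent.

\begin{lemma}\label{lem:step}
Suppose $\pr(V(b,\rho)\ge v')\ge p$ and $R:=(vv')^{1/\ga}\ge C\rho$. On the event $\{V(a,\rho)\ge v\}$, the conditional probability given the weights in $\gL_\rho$ that $V(a+b+1,3R)<cpR^d$ is at most $C\rho^d\exp(-cp(R/\rho)^d)$.
\end{lemma}
\begin{proof}
If $\widehat V'(b)\ge v'$, then $\widehat A(a+b+1)\ge R^\ga$. So each $x$ with $R\le|x|\le2R$ has $\widehat T_x\le a+b+1$ with conditional probability at least $cp$. Apply Chernoff's bound in each residue class.
\end{proof}

\subsection{First-order growth}
\begin{lemma}\label{lem:first}
We have $\phi(t)\asymp t^\gk$ and $f(t)\sim\phi(t)$. For every $\epsilon>0$ there is $c>0$ such that, for all large $r$,
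\begin{align}\label{eq:quenched}
\pr\bigl(V(t)\ge e^{(1-\epsilon)\phi(t)}\text{ for all }t\ge r\bigr)\ge1-e^{-r^c}.
\end{align}
\end{lemma}
\begin{proof}
\textbf{Positivity.} Take $\rho$ large, $v_0=|\gL_\rho|$, and $a$ with $\pr(V(a,\rho)\ge v_0)\ge3/4$. Iterate Lemma~\ref{lem:step} with $p=1/2$, $v=v'$ and $a=b$. The volumes satisfy $v_{k+1}=cv_k^\gl$, and the failure probabilities sum to at most $1/4$. Thus $f(2^k(a+1))\ge c\gl^k$. So $\phi\asymp t^\gk$, and $\phi$ is strictly increasing.

\textbf{Localization.} Suppose $t$ is large and $f(t)\ge(1-\epsilon)\phi(t)$. Put $\rho^d=e^{(1+C\epsilon)\phi(t)}$. Then~\eqref{eq:upper} and~\eqref{eq:firstupper} give $F^\out(t,\rho)\le F(t)/4$. Since $V(t,\rho)\le C\rho^d$, we obtain
\begin{align}\label{eq:loc}
\pr\bigl(V(t,\rho)\ge e^{(1-2\epsilon)\phi(t)}\bigr)\ge e^{-C\epsilon\phi(t)}.
\end{align}

\textbf{The mean.} Call $\tau>0$ good if $\liminf_k\gl^{-k}f(2^k\tau')\ge\phi(\tau)$ for all $\tau'>\tau$. The good set is closed and invariant under multiplication by $2^{\pm1}$. If $\tau$ is not good, there is a neighborhood $I$ of $\tau$ such that $f<\bar f$ on $2^kI$ for infinitely many $k$. Then $\bar f$ is affine on these intervals, so $\phi$ is affine on $I$.

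By scaling, $\phi$ is not affine near $0$ or near $\infty$. So a component of the non-good set has good endpoints $0<a<b<\infty$, and
\begin{align*}
\gc(\phi(a)+\phi(b))=\phi(a+b)>\phi(b).
\end{align*}
Apply~\eqref{eq:loc} at the times $2^ka'$ and $2^kb'$, where $a'>a$ and $b'>b$ are close to $a$ and $b$. Use the larger of the two radii. The last display allows us to use Lemma~\ref{lem:step}, which gives $f(2^k(a'+b')+1)\ge(1-C\epsilon)\gl^k\phi(a+b)$. Hence $a+b$ is good, and so is $(a+b)/2$, a contradiction. Every $\tau$ is therefore good, and $f\sim\phi$ by monotonicity.

\textbf{The typical volume.} Fix $\tau\in[1,2]$ and a small $\epsilon$. Put $\phi_k=\gl^k\phi(\tau)$ and $\rho_k^d=e^{(1+\epsilon)\phi_k}$. By~\eqref{eq:loc}, for large $k$,
\begin{align*}
\pr\bigl(V(2^k\tau,\rho_k)\ge e^{(1-\epsilon)\phi_k}\bigr)\ge e^{-\epsilon\phi_k}.
\end{align*}
By Lemma~\ref{lem:step}, the bound $V(a,\rho_k)\ge e^{(1-4\epsilon)\phi_k}$ implies $V(a+2^k\tau+1,\rho_{k+1})\ge e^{(1-4\epsilon)\phi_{k+1}}$, except with probability $\exp(-\rho_k^c)$.

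Start at the largest $k$ with $\rho_k^{\ga+1}\le\sqrt r$. With probability at least $1-e^{-r^c}$, all of $\gL_{\rho_k}$ is reached by time $\sqrt r$ along direct edges. So $V(\sqrt r+2^j\tau+j)\ge e^{(1-4\epsilon)\phi_j}$ for all $j\ge k$, with probability at least $1-e^{-r^c}$. Use finitely many values of $\tau$ and monotonicity to obtain~\eqref{eq:quenched}.
\end{proof}

\section{The two-source recursion}\label{sec:two}
Put $A:=V*V'$, so that $\E A=\Psi$. By Lemma~\ref{lem:first}, $\log\Psi\sim\phi/\gc$. Define $c_*$ and $U$ by
\begin{align*}
\int_{\dR^d}(1-e^{-a|y|^{-\ga}})\,\dd y=c_*a^\gc,\qquad U(t):=c_*\E'[A(t)^\gc].
\end{align*}

\subsection{One bridge suffices}
Given $t$ and a small $\eta>0$, let $\rho^d=e^{(1-2\eta)\phi(t)}$ and $R^d=e^{(1-\eta)\phi(t)}$. Call $x$ \emph{bad} if $|x|<R$, or if some path of weight at most $t$ from $0$ to $x$ is not a bridge path.

\begin{lemma}\label{lem:bad}
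There are $\eta,c_0>0$ such that the following holds for large $t$. First,
\begin{align}\label{eq:outconv}
\sup_{a\le t+1}F^\out(a,\rho)F(t+1-a)\le e^{(1/\gc-2c_0)\phi(t)}.
\end{align}
Second, for $|x|\ge R$ we have $\pr(x\text{ is bad})\le J(x)e^{(1/\gc-c_0)\phi(t)}+e^{-t}$. Third, the expected number of bad vertices is at most $e^{(1-c)\phi(t)}$.
\end{lemma}
\begin{proof}
For $0\le a\le t$,
\begin{align*}
\phi(a)+\phi(t-a)-(1/\gc-1)(\phi(t)-\phi(a))<\phi(t)/\gc .
\end{align*}
For $a<t$ this follows from concavity and strict monotonicity, and for $a=t$ from $\gc<1$. By compactness and scaling, the left side is at most $(1/\gc-3c_0)\phi(t)$ for some $c_0>0$. By~\eqref{eq:upper} and~\eqref{eq:firstupper},
\begin{align*}
\log F^\out(a,\rho)\le\phi(a)-(1/\gc-1)\bigl((1-2\eta)\phi(t)-\phi(a)\bigr)_++o(t^\gk).
\end{align*}
Taking $\eta\le c_0/4$ gives~\eqref{eq:outconv}.

Paths with more than $C_0t$ edges contribute at most $e^{-t}$ in total. From any other non-bridge path, remove the longest edge. One of the two remaining pieces leaves the box around its endpoint $0$ or $x$. The argument of~\eqref{eq:cut}, with~\eqref{eq:outconv}, gives the second claim. Summing over $|x|\ge R$ gives at most $Ce^{(1-c_0+\eta)\phi(t)}$, and there are $O(R^d)$ other vertices.
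\end{proof}

\begin{lemma}\label{lem:pathwise}
There is $q>1$ such that $\bigl\|\sup_{t-1\le r\le t}|V(r)-U(r)|\bigr\|_{L^q}\le e^{(1-c)\phi(t)}$ for large $t$.
\end{lemma}
\begin{proof}
The $L^2$ norm is at most $e^{C\phi(t)}$, because $\E V^2\le F^3$. By interpolation it suffices to treat $q=1$. Up to the number of bad vertices, $V(r)$ equals $\sum_{|x|\ge R}\ind\{\widehat T_x\le r\}$.

Condition on the weights in $\gL_\rho$. By~\eqref{eq:cox} and comparison of a sum with an integral, the conditional mean of this sum is
\begin{align*}
(1+O(\rho/R))\,c_*\E'[\widehat A(r)^\gc]+O(R^d).
\end{align*}
Since $0\le V-\widehat V\le V^\out$, \eqref{eq:outconv} gives
\begin{align}\label{eq:AAhat}
\E\sup_{r\le t}\bigl(A(r)-\widehat A(r)\bigr)\le e^{(1/\gc-c_0)\phi(t)}.
\end{align}
By Jensen's inequality, replacing $\widehat A^\gc$ by $A^\gc$ costs at most $e^{(1-\gc c_0)\phi(t)}$ in mean.

Within one residue class the variables $\widehat T_x$ are conditionally independent. By symmetrization and Doob's inequality, the expected supremum over $r\le t$ of the centered count is at most $C$ times the square root of the expected count at time $t$. By Cauchy--Schwarz, all classes together contribute at most $C(\rho^dF(t))^{1/2}=e^{(1-\eta+o(1))\phi(t)}$.
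\end{proof}

\subsection{Concentration of the volume}
\begin{proposition}\label{prop:conc}
The variable $\sK:=\sup_tV(t)/F(t)$ lies in $L^q$ for some $q>1$. For large $t$,
\begin{align*}
\pr\Bigl(\sup_{r\ge t}|V(r)/F(r)-1|>t^{-c}\Bigr)\le e^{-t^c}.
\end{align*}
\end{proposition}
\begin{proof}
Fix a small $\epsilon$. Let $\cE_r$ be the event that for all $t\ge r$,
\begin{align*}
e^{(1-\epsilon)\phi(t)}\le V(t)\le e^{2\phi(t)},\qquad |V(t)-U(t)|\le e^{-ct^\gk}V(t).
\end{align*}
Lemmas~\ref{lem:first} and~\ref{lem:pathwise} give $\pr(\cE_r^c)\le e^{-r^c}$ for $r\ge r_0$, and we may assume that this is at most $1/2$.

Let $V_1,V_2$ be two samples in $\cE_r$, and put $K_t=\sup_{a\le t}V_1(a)/V_2(a)$. The map $V\mapsto U$ is monotone and homogeneous of degree $\gc$. Hence $K_t\le\max(V_1(r),4K_t^\gc)$, so $K_t\le e^{2\phi(r)}$ for all $t$.

Next let $D(t)=\sup_{a\ge t}\log_+(V_1(a)/V_2(a))$. For $\gd t\ge r$, the values of $V_1$ on $[0,\gd t]$ contribute at most $c_*(tV_1(\gd t)F(t))^\gc$ to $U_1(t)$. For small $\gd$ this is at most $e^{-ct^\gk}V_1(t)$. Therefore
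\begin{align*}
D(t)\le\gc D(\gd t)+Ce^{-ct^\gk},\qquad t\ge r/\gd .
\end{align*}
Iteration gives $D(t)\le Cr^\gk(r/t)^c$. If $r$ is a small power of $t$, then $D(t)\le t^{-c}$.

Fix one sample $V_*\in\cE_{r_0}$. By Lemma~\ref{lem:pathwise}, there is $Y\in L^q$ with $V(t)\le U(t)+YV_*(t)$ for all $t\ge r_0$. So $K_t=\sup_{a\le t}V(a)/V_*(a)$ satisfies $K_t\le V(r_0)+2K_t^\gc+Y$. It follows that $\sup_tV/V_*\in L^q$. Also $V\ge cV_*$ on $\cE_{r_0}$, so $F\asymp V_*$ and $\sK\in L^q$.

Finally, H\"older's inequality gives $\E[V(a);\cE_r^c]\le e^{-r^c}F(a)$ for large $r$. Average the bound $D(t)\le t^{-c}$ over one of the two samples to finish.
\end{proof}

\subsection{The marked first bridge}
Define probability measures on the integers by
\begin{gather*}
\sH_t(n):=\frac1{F(t)}\sum_u\pr\bigl(T(0,u)\le t,\ H(0,u)=n\bigr),\qquad \sS_r(n):=\frac{\E A(r,n)}{\Psi(r)},\\
A(r,n):=\sum_{u,v}\bigl(r-T(0,u)-T'(0,v)\bigr)_+\ind\{H(0,u)+H'(0,v)+1=n\}.
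\end{gather*}
One samples $\sS_r$ as follows. Choose $a\in[0,r]$ with density $F(a)F(r-a)/\Psi(r)$, and add $1$ to the sum of independent samples from $\sH_a$ and $\sH_{r-a}$.

\begin{proposition}\label{prop:marked}
As $t\to\infty$,
\begin{align}
F(t)&=(1+O(t^{-c}))\,c_*\Psi(t)^\gc,\label{eq:rec}\\
\sH_t(n)&=(1+O(t^{-c}))\Bigl[\gc\sS_t(n)+(1-\gc)\int_0^t\sS_r(n)\,\frac{\dd\Psi(r)^\gc}{\Psi(t)^\gc}\Bigr]+\mathrm{err}_t(n),\label{eq:hoprec}
\end{align}
uniformly in $n$, where $\sum_n(1+n^4)|\mathrm{err}_t(n)|\le e^{-t^c}$. Define $r(z)$ by $J(x)\Psi(r(z))=z$. For fixed $z>0$, as $|x|\to\infty$,
\begin{align}\label{eq:joint}
\pr\bigl(T(0,x)\le r(z),\ H_x\in\cdot\,\bigr)=ze^{-z}\sS_{r(z)}+\int_0^zwe^{-w}\sS_{r(w)}\,\dd w+o(1)
\end{align}
in total variation.
\end{proposition}
\begin{proof}
Use the radii $\rho,R$ attached to $t$, and let $t'=(1-\epsilon)t$ with $\epsilon$ small in terms of $\eta$ and $c_0$. If $x$ is not bad and $T(0,x)\le t$, the geodesic is the best bridge path. Let $\widehat H_x$ be the hopcount of that path. Define $\widehat A(r,n)$ like $A(r,n)$, using geodesics inside the boxes. Given the boxes, the bridges are competing exponential clocks. So $(\widehat T_x,\widehat H_x)$ has conditional law
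\begin{align}\label{eq:clocks}
J_1e^{-J_2\widehat A(r)}\,\widehat A(\dd r,n),\qquad J_1,J_2=(1+O(\rho/R))J(x).
\end{align}

Let $\cG$ be the event that $\widehat A(r)=(1+O(t^{-c}))\Psi(r)$ for all $r\in[t',t]$. Apply Proposition~\ref{prop:conc} to both copies from time $\sqrt t$ on. The parts of the convolution within $\sqrt t$ of an endpoint have mean $e^{(1+o(1))\phi(t)}$ and are negligible. With~\eqref{eq:AAhat}, this gives $\pr(\cG^c)\le e^{-t^c}$.

On $\cG$ and for $r\in[t',t]$, the sum over $|x|\ge R$ of $J_1e^{-J_2\widehat A(r)}$ is $(1+O(t^{-c}))c_*\gc\Psi(r)^{\gc-1}$. We conclude that
\begin{align}\label{eq:pre}
F(t)\sH_t(n)=(1+O(t^{-c}))\,c_*\gc\int_0^t\Psi(r)^{\gc-1}\,\E A(\dd r,n)+\mathrm{err}(n),
\end{align}
where $\sum_n|\mathrm{err}(n)|\le e^{-t^c}\Psi(t)^\gc$. Indeed, the error has four sources.
\begin{itemize}[leftmargin=2em]
\item Bad vertices contribute at most $e^{(1-c)\phi(t)}$, by Lemma~\ref{lem:bad}.
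\item Times $r\le t'$ contribute at most $e^{(1-c)\phi(t)}$ on either side.
\item The event $\cG^c$ contributes at most $C\E[A(t)^\gc;\cG^c]$ on the left. On the right it contributes at most $C\Psi(t)^\gc\E[\sK\sK';\cG^c]$, since $A\le\sK\sK'\Psi$. H\"older's inequality bounds both.
\item The measures $\widehat A(\dd r,n)$ and $A(\dd r,n)$ differ only through vertices counted by $V^\out$. By~\eqref{eq:outconv}, this costs at most $\Psi(t')^{\gc-1}e^{(1/\gc-c_0)\phi(t)}\le e^{(1-c)\phi(t)}$.
\end{itemize}
Summing~\eqref{eq:pre} over $n$ gives~\eqref{eq:rec}. Integration by parts gives~\eqref{eq:hoprec}, and~\eqref{eq:hops} allows the weight $n^4$.

For~\eqref{eq:joint}, take $t=r(z)$. Then $|x|^d=e^{(1+o(1))\phi(t)}$, so $x$ is bad with probability $o(1)$. The same replacements in~\eqref{eq:clocks}, without the sum over $x$, give $\int_0^tJ(x)e^{-J(x)\Psi(r)}\E A(\dd r,\cdot)+o(1)$. Integrate by parts.
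\end{proof}

\section{Proof of Theorem~\ref{thm:profile}}\label{sec:profile}
This section is deterministic. It uses~\eqref{eq:rec} and the first-order information of Section~\ref{sec:prelim}.

\subsection{Logarithmic accuracy and semiconvexity}
\begin{lemma}\label{lem:log}
We have $\phi(t)-C\log(2+t)\le f(t)\le\phi(t)+C$.
\end{lemma}
\begin{proof}
Since $\Psi(a+b+1)\ge F(a)F(b)$, \eqref{eq:rec} gives
\begin{align*}
f(a+b+1)\ge\gc(f(a)+f(b))-C .
\end{align*}
Iterating with $a=b$ yields $\phi(t+1)\ge f(t)-C$, which gives the upper bound.

For $t\ge1$, the point $(t-1)/2$ lies in an interval on which $\bar f$ is affine and at whose endpoints $f=\bar f$. The interval may be a single point. Let $a$ be the nearer endpoint. Then $b=t-1-a$ lies in the same interval. By the display and~\eqref{eq:fbar},
\begin{align*}
(\bar f-f)(t)\le\gc(\bar f-f)(b)+C\log(2+t).
\end{align*}
Taking suprema over $[0,t]$ gives $\bar f-f\le C\log(2+t)$. Now use~\eqref{eq:firstupper}.
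\end{proof}

\begin{lemma}\label{lem:semi}
For large $t$ there is a $C^2$ function $\uF=(1+O(t^{-c}))F$ with $(\log\uF)''\ge-Ct^{\gk-2}$. Consequently $\phi'$ is locally Lipschitz.
\end{lemma}
\begin{proof}
Choose $\gd$ so small that the range $a\notin[2\gd t,(1-2\gd)t]$ contributes a fraction at most $e^{-ct^\gk}$ of $\Psi(t)$. Let $\zeta=\zeta_0^2$, where $0\le\zeta_0\le1$ is smooth, symmetric about $1/2$, supported in $[\gd,1-\gd]$, and equal to $1$ on $[2\gd,1-2\gd]$. Let $\eta(t)=t^{-\epsilon}$ with $\epsilon$ small.

We construct $\uF$ with $(1-3\eta)F\le\uF\le F$. On $[\gd t_0,t_0]$, with $t_0$ large, take any such smooth function. For $t\ge2t_0$, set $\uF=(1-2\eta)c_*\Sigma^\gc$, where
\begin{align*}
\Sigma(t):=t\int\zeta(v)\uF(tv)\uF(t(1-v))\,\dd v+2\int\zeta(b/t)\uF(t-b)(F-\uF)(b)\,\dd b .
\end{align*}
On $[t_0,2t_0]$ interpolate smoothly. The integrals use only values at times up to $(1-\gd)t$. Compared with $\int\zeta(a/t)F(a)F(t-a)\,\dd a$, they omit only the term quadratic in $F-\uF$. So $\Sigma=(1+O(\eta^2))\Psi$, and~\eqref{eq:rec} propagates the bounds on $\uF$.

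Let $K(t)\ge1$ be the least number with $(-\log\uF)''(a)\le K(t)a^{\gk-2}$ for $a\le t$, and write $K=K((1-\gd)t)$. For nonnegative integrands $w$ depending on $t$,
\begin{align*}
\Bigl(-\log\int w\Bigr)''\le\frac{\int w\,(-\log w)''}{\int w}.
\end{align*}
For the first integrand in $\Sigma$, concavity of $a^\gk$ gives
\begin{align*}
(-\log w)''\le t^{-2}+Kt^{-2}\bigl((tv)^\gk+(t(1-v))^\gk\bigr)\le t^{-2}+Kt^{\gk-2}/\gc .
\end{align*}
The function $\zeta\,(\log\zeta)''$ is bounded. So the second integrand satisfies $\int w\,(-\log w)''\le CK\eta(t)t^{\gk-2}\Sigma$. Hence $K(t)\le(1+C\eta(t))K((1-\gd)t)$ for $t\ge2t_0$, and $K$ is bounded.

In the scaling limit, $-Ct^{\gk-2}\le\phi''\le0$ as distributions.
\end{proof}

\subsection{The rescaled equation}
For the rest of this section, extend $F$ by $F(t)=e^t$ for $t<0$. This changes $F*F$ negligibly at large times, and it makes $F\le C(F*F)^\gc$ true on all of $\dR$. Put $f_k(\tau):=f(2^k\tau)-n_k$. For a suitable affine sequence $n_k$, \eqref{eq:rec} becomes
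\begin{align}\label{eq:scaled}
f_{k+1}(\tau)=\gc\log\int e^{f_k(\tau+\sqrt{\eps_k}v)+f_k(\tau-\sqrt{\eps_k}v)}\,\dd v+O(\vt^k),
\end{align}
locally uniformly in $\tau>0$. The inequality ``$\le$'' holds on all of $\dR$ with error $C$. Explicitly, $n_k=\mathrm{const}-k\gc(\gl-1)^{-1}\log(2/\sqrt\gl)$.

By Lemma~\ref{lem:log}, $g_k:=\gl^k\phi-f_k=O(k)$ locally uniformly. Lemma~\ref{lem:semi} and~\eqref{eq:scaled} give $f_{k+1}\ge\gl f_k-C$. Summing over levels,
\begin{align}\label{eq:gpos}
g_k\ge-C\quad\text{on compact subsets of }(0,\infty).
\end{align}
Finally, let $\ell$ be a tangent line of $\phi$. Outside any neighborhood of its contact set, for large $k$,
\begin{align}\label{eq:far}
f_k(\tau)-\gl^k\ell(\tau)\le-c\gl^k(1+|\tau|).
\end{align}
This also holds uniformly for tangent lines close to $\ell$.

\subsection{Strict concavity}
\begin{lemma}\label{lem:strict}
The function $\phi$ is strictly concave.
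\end{lemma}
\begin{proof}
Suppose a tangent line $\ell$ has contact set $[\tau_1,\tau_2]$, with $0<\tau_1<\tau_2<\infty$. Write $\tau=\tau_1+a(\tau_2-\tau_1)$ and $Q_k(a)=\exp(f_k(\tau)-\gl^k\ell(\tau)+n_k')$. For a suitable affine sequence $n_k'$,
\begin{align}\label{eq:Q}
Q_{k+1}(a)\le C(Q_k*Q_k)(2a)^\gc\ \text{ on }\dR,\qquad Q_{k+1}(a)\ge c(Q_k*Q_k)(2a)^\gc\ \text{ on }[0,1].
\end{align}
Moreover $\log Q_k\le Ck$ on $\dR$, and $\log Q_k\ge-Ck$ on $[0,1]$. Put
\begin{align*}
N_k:=-\inf_{[1/10,9/10]}\log Q_k,\qquad M_k:=\log_+\int Q_k .
\end{align*}

\textbf{Step 1: $N_k\ge-C$ and $M_k\le(N_k)_++C$.} Suppose $\log Q_k\ge h$ on a subinterval of $[0,1]$ of length $1/4$. Apply~\eqref{eq:Q} repeatedly, passing each time to the middle half. This gives lower bounds $h_{j+1}=\gl h_j-C(1+j)$. They contradict $\log Q_{k+j}\le C(k+j)$ unless $h\le C$. So $N_k\ge-C$.

If $M_k\ge1$, then by~\eqref{eq:far} some interval of length $1/10$ in $[-1/10,11/10]$ has $Q_k$-mass at least $ce^{M_k}$. Then $\log Q_{k+1}\ge\gc(M_k-N_k)-C$ on an interval of length $1/4$ in $[0,1]$. This gives the second bound.

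\textbf{Step 2: there is large mass near both endpoints.} Let $\mu_j(K)=\int Q_{k+j}(a)e^{-\gl^jKa}\,\dd a$. For $K\ge1$, let $P_j$ be the maximum of $\mu_j$ over $[2K-K\gl^{-j},2K+K\gl^{-j}]$. Apply~\eqref{eq:Q} and H\"older's inequality with the weight $\exp(2(1-1/\gl)K|a|)$. This gives
\begin{align*}
P_{j+1}\le CK^{\gc-1}P_j^\gl .
\end{align*}
Put $p=(1-\gc)/(\gl-1)$. If $P_0\le cK^p$ with $c$ small, then $P_j$ decays doubly exponentially. But $P_j\ge e^{-C(k+j)}/K$. By convexity of $\mu_0$, therefore, $\mu_0(K)+\mu_0(3K)\ge cK^p$.

Fix $\gd>0$ and a large $K_0$, and take $K=(M_k+K_0)/\gd=O(k)$. The range $a>\gd$ contributes at most $2$ to $\mu_0(K)+\mu_0(3K)$. For any fixed $\gd'\in(0,\gd)$, the range $a<-\gd'$ contributes $o(1)$, by~\eqref{eq:far}. So $\int_{-\gd}^{\gd}Q_k\ge cK_0^pe^{-3K\gd'}$ for large $k$. The same argument applies at $a=1$. Hence, for every $B$,
\begin{align}\label{eq:edge}
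\log\int_{|a-e|\le\gd}Q_k\ge B-o(1)(1+M_k),\qquad e\in\{0,1\}.
\end{align}

\textbf{Step 3: the mass spreads inward.} Choose $m$ large, with $\gl\gc^m\le1/2$. Let $\gd=2^{-m}/100$ and $\Omega=\bigcup_{0\le i<2^m}2^{-m}(i+[\frac15,\frac45])$. For $e\in\{0,1\}$, \eqref{eq:Q} gives
\begin{align*}
Q_{j+1}(a)\ge c\Bigl(\int_{|b-e|\le\gd}Q_j(b)\,\dd b\cdot\inf_{|b-e|\le\gd}Q_j(2a-b)\Bigr)^\gc .
\end{align*}
Start at $a\in\Omega$ and apply this $m$ times, with $e$ running through the binary digits of $a$. The argument stays in $[0,1]$ and ends in $[1/10,9/10]$. So on $\Omega$,
\begin{align*}
\log Q_{k+m}\ge-\gc^mN_k+\gc B-C-o(1)\Bigl(1+\max_{k\le j<k+m}M_j\Bigr).
\end{align*}
The set $\Omega$ is periodic with density $3/5$. So for $a\in[1/10,9/10]$, the set of $b\in\Omega$ with $2a-b\in\Omega$ has measure at least $c$. One more use of~\eqref{eq:Q}, with Step 1, gives
\begin{align*}
N_{k+m+1}\le\tfrac12(N_k)_+-cB+C+o(1)\Bigl(1+\max_{k\le j<k+m}(N_j)_+\Bigr),
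\end{align*}
where $c$ and $C$ do not depend on $B$. Thus $(N_k)_+$ is bounded. Since $B$ is arbitrary, $N_k\to-\infty$. This contradicts Step 1.
\end{proof}

The derivative $\phi'$ is now absolutely continuous and strictly decreasing. So $\cC$ has positive measure in every interval.

\subsection{The Gaussian blow-up}
In the variable $y$, the functions $\psi_k(y):=f_k(\tau+y\sqrt{\eps_k})$ evolve approximately by
\begin{align*}
\cN\psi(y):=\gc\log\int e^{\psi(y/\sqrt\gl+v)+\psi(y/\sqrt\gl-v)}\,\dd v .
\end{align*}
A quadratic $q$ with $q''=-\nu<0$ is mapped to $\gl q(y/\sqrt\gl)+\frac\gc2\log(\pi/\nu)$, which has the same second derivative.

\begin{lemma}\label{lem:blow}
Let $\tau_0\in\cC$ and $\nu_0=-\phi''(\tau_0)$. Then $g_k(\tau_0)$ is bounded, and $g_k(\tau_0+y\sqrt{\eps_k})-g_k(\tau_0)\to0$ locally uniformly in $y$.
\end{lemma}
\begin{proof}
\textbf{Boundedness.} Fix $y_0$ and a large $k$. Let $\ell$ be the tangent line at $\tau_0+y_0\sqrt{\eps_k}$. In the level-$k$ variable, $\gl^k(\phi-\ell)\to-\nu_0(y-y_0)^2/2$ locally uniformly. By concavity, \eqref{eq:gpos} and~\eqref{eq:far}, for all $j\ge k$,
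\begin{align*}
(f_j-\gl^j\ell)(\tau_0+y\sqrt{\eps_k})\le C-c|y-y_0|.
\end{align*}
Let $M_j=\sup(f_j-\gl^j\ell)\in[-Cj,C]$. Cauchy--Schwarz in~\eqref{eq:scaled} gives
\begin{align*}
M_{j+1}\le\gl M_j+\log(1+|M_j|)+C(1+j-k).
\end{align*}
If $M_k$ were less than a large negative constant, $M_j$ would tend to $-\infty$ geometrically. So $M_k\ge-C$, and $f_k-\gl^k\ell\ge-C$ at some $y$ with $|y-y_0|\le C$.

By Lemma~\ref{lem:semi}, $f_k-\gl^k\ell$ is within $o(1)$ of a function of $y$ with second derivative at least $-C$. It is also bounded above, so it is bounded below at $y_0$. Thus $\limsup_kg_k(\tau_0+y_0\sqrt{\eps_k})\le C$, with $C$ independent of $y_0$.

\textbf{Rigidity.} Subtract the tangent line at $\tau_0$. By semiconvexity, every subsequence has a further subsequence along which $\psi_{k+j}\to\psi^{(j)}$ locally uniformly, for all $j\in\dZ$. We have $\psi^{(j)}=-\nu_0y^2/2-g^{(j)}$ with $|g^{(j)}|\le C$. By dominated convergence, $\psi^{(j+1)}=\cN\psi^{(j)}$.

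Let $K<\infty$ be the least number such that all $\Phi_j:=\psi^{(j)}+Ky^2/2$ are convex. Then $K\ge\nu_0$, and
\begin{align*}
\Phi_{j+1}(\sqrt\gl\,y)=\gc\log\int e^{\Phi_j(y+v)+\Phi_j(y-v)-Kv^2}\,\dd v .
\end{align*}
For each $R$, the normalized integrand is at least $c_R>0$ on $[-R,R]$, uniformly in $y$ and $j$. By Jensen's inequality, the second difference of the left side with small step $h$ in $y$ is at least
\begin{align*}
c_R\int_{-R}^R\bigl[\Phi_j(y+v+h)+\Phi_j(y+v-h)-2\Phi_j(y+v)\bigr]\,\dd v\ge c_Rh^2\bigl((K-\nu_0)R/2-C\bigr).
\end{align*}
The last step uses that $\Phi_j$ is convex and within $C$ of $(K-\nu_0)y^2/2$. If $K>\nu_0$, a large $R$ shows that all $\Phi_j$ are uniformly strongly convex. This contradicts the minimality of $K$. So $K=\nu_0$. Each $g^{(j)}$ is then concave and bounded, hence constant.
\end{proof}

\subsection{Propagation to nearby phases}
\begin{lemma}\label{lem:flat}
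Every $\tau_0\in\cC$ has a neighborhood $I$ on which $\phi$ is $C^2$ and $\nu(\tau):=-\phi''(\tau)>0$. Uniformly for $\tau\in I$ and $|y|\le k^3$,
\begin{align}\label{eq:quad}
f_k(\tau+y\sqrt{\eps_k})=f_k(\tau)+p_ky-\nu(\tau)y^2/2+O(\vt^k),\qquad p_k=\gl^{k/2}\phi'(\tau)+O(k).
\end{align}
For such $y$ and all $v$, we have $\psi_k(y+v)+\psi_k(y-v)-2\psi_k(y)\le C-c\min(v^2,k^3|v|)$.
\end{lemma}
\begin{proof}
Fix $\vt<1$ larger than $\gl^{-1/2}$ and than the rate in~\eqref{eq:scaled}. Fix $\mu>1$ with $\mu^6\vt<1$ and $\mu^2<\sqrt\gl$. For a small $\eta$, put $R_j=\eta^{-1/20}\mu^j$.

We show by induction that at level $k=k_0+j$ there are a quadratic $q$ with $-q''\in[\nu_0/2,2\nu_0]$ and a function $r\in C^3(\dR)$ vanishing to second order at $0$ such that
\begin{align}\label{eq:ind}
|r'''|\le\eta\vt^j,\qquad|\psi_k-q-r|\le\eta^{3/2}\vt^j\ \text{ on }[-R_{j+1},R_{j+1}],\qquad\psi_k\le\bar q+1\ \text{ on }\dR .
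\end{align}
Here $\bar q$ equals $q$ on $[-R_j,R_j]$ and is continued by its tangent lines.

For $j=0$, take $k_0$ large, $r=0$, and any center with $|\tau-\tau_0|\le\sqrt{\eps_{k_0}}$. The middle bound follows from Lemma~\ref{lem:blow}. On $[-R_1,R_1]$, the concave function $\gl^k\phi$ is within a constant of $q$, and this constant does not depend on $\eta$. Beyond $R_1$ it is therefore below $\bar q-cR_0^2$. So~\eqref{eq:gpos} and~\eqref{eq:far} give the last bound.

Assume~\eqref{eq:ind}, and let $|y|\le R_{j+2}$, so that $|y|/\sqrt\gl\le(1-c)R_j$. By the last bound in~\eqref{eq:ind}, the range $|v|>cR_j$ carries a fraction $O(e^{-c'R_j^2})$ of the integral in $\cN\psi_k(y)$. Put $e=\psi_k-q-r$ on $[-R_{j+1},R_{j+1}]$ and $e=0$ elsewhere. On the remaining range, $|r+e|\le C\eta\vt^jR_j^3$. Expanding the exponential gives
\begin{align*}
\psi_{k+1}=\cN q+\cT(r+e)+O(\eta^{17/10}\vt^j),\qquad \cT w(y):=\gl\,\E w\bigl(y/\sqrt\gl+Z/\sqrt{2|q''|}\bigr).
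\end{align*}
The error in~\eqref{eq:scaled} has been absorbed by taking $k_0$ large.

We have $|(\cT r)'''|\le\gl^{-1/2}\eta\vt^j$. The first three derivatives of $\cT e$ are $O(\eta^{3/2}\vt^j)$. The quadratic Taylor polynomial of $\cT(r+e)$ at $0$ has coefficients $O(\eta\vt^j)$. Add it to $\cN q$ to form the new $q$, and let the remainder be the new $r$. For small $\eta$, the first two bounds in~\eqref{eq:ind} hold at the next level. The changes in $q''$ sum to $O(\eta)$.

The last bound follows from the first two when $|y|\le R_{j+2}$. For larger $|y|$,
\begin{align*}
\psi_{k+1}(y)\le\cN(\bar q+1)(y)+C\le\gl\bar q(y/\sqrt\gl)+C\log|y| .
\end{align*}
The function $\gl\bar q(y/\sqrt\gl)$ stays quadratic up to radius $\sqrt\gl R_j\ge\mu R_{j+1}$. The new barrier turns linear at radius $R_{j+1}$. So the new barrier is larger by at least $cR_j|y|$, which closes the induction.

Thus $-q''$ converges geometrically to some $\nu(\tau)\ge\nu_0/2$. The expansion in~\eqref{eq:quad} holds with a new $\vt$, and the barrier gives the final assertion. Compare the expansion with $f_k=\gl^k\phi+O(k)$. At $y=1$, this gives the estimate for $p_k$, because $\phi'$ is Lipschitz. At $|y|\asymp k^2$, it gives
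\begin{align*}
\phi(\tau+u)=\phi(\tau)+\phi'(\tau)u-\nu(\tau)u^2/2+o(u^2),
\end{align*}
uniformly in $\tau$. Hence $\phi\in C^2(I)$ and $\phi''=-\nu$.
\end{proof}

So $\cC$ is open. On compact subsets of $\cC$ we now have $f_{k+1}=\gl f_k+\frac\gc2\log(\pi/\nu)+o(1)$. Since $g_k=O(k)$, this forces $g_k\to\frac{\gc}{2(\gl-1)}\log(\pi/\nu)$. With the formula for $n_k$ we obtain~\eqref{eq:sharpF}, and Theorem~\ref{thm:profile} is proved. Also $F(t_x)\sim c_*|x|^d$ by~\eqref{eq:rec}, so $\phi(t_x)=d\log|x|+O(\log\log|x|)$.

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:lower}}\label{sec:hop}
\subsection{Bounds at every phase}
\begin{lemma}\label{lem:apriori}
For large $t$, the means of $\sH_t$ and $\sS_t$ lie in $[ct,Ct]$, and the variance of $\sH_t$ is at least $t^{-C}$.
\end{lemma}
\begin{proof}
The upper bounds follow from~\eqref{eq:hops}. Let $h(t)$ be the mean of $\sH_t$. By Lemma~\ref{lem:log}, the following holds in~\eqref{eq:hoprec} outside probability $e^{-t^c}$: the time $r$ exceeds $t-t^{1-\gk/2}$, and the split point of $\sS_r$ lies in $[\gd r,(1-\gd)r]$. Hence
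\begin{align*}
\frac{h(t)}t\ge(1-Ct^{-c})\inf_{\gd t/2\le a\le(1-\gd)t}\frac{h(a)}a-e^{-t^c}.
\end{align*}
Since $h(t)\ge1/2$ for large $t$, iteration gives $h(t)\ge ct$. The bound for $\sS_t$ follows.

For the variance, suppose that the geodesic $(0,x_1,x_2,\ldots,u)$ has $n\ge2$ edges. Resample $W_{0x_2}$. If the new value is less than $T(0,x_2)$, the new geodesic is $(0,x_2,\ldots,u)$. Sum over $x_2$ and $u$ to get
\begin{align*}
F(t)\sH_t(n-1)\ge\sum_u\E\bigl[1-e^{-J(x_2)T(0,x_2)};\ T(0,u)\le t,\ H(0,u)=n\bigr].
\end{align*}
With probability $1-o(1)$, all edges at $0$ have weight at least $1/t$, and all two-edge paths from $0$ of weight at most $t$ stay in $\gL_{t^C}$. By Proposition~\ref{prop:conc}, the complementary event contributes $o(F(t))$ to $\E V(t)$. So do the vertices with $H\le1$. Thus $\sH_t(n)\ge1/2$ implies $\sH_t(n-1)\ge t^{-C}$, which gives the variance bound.
\end{proof}

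\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $(H_x-m_x)/s_x$ is tight. Take $x_j=2^je_1$ and $t_j=t_{x_j}\asymp j^\Delta$. Apply~\eqref{eq:joint} at time $t_j$, to $x_j$ with $z=1$ and to $x_{j+1}$ with $z=2^{-\ga}$. The laws of $H_{x_j}$ and $H_{x_{j+1}}$ both dominate $c\sS_{t_j}$, up to $o(1)$ in total variation.

So $\sS_{t_j}$ concentrates within $o(j^{\Delta-1})$ of both $m_{x_j}$ and $m_{x_{j+1}}$. Summing the differences gives $m_{x_j}=o(j^\Delta)$. By~\eqref{eq:hops}, the mean of $\sS_{t_j}$ is then $o(t_j)$. This contradicts Lemma~\ref{lem:apriori}.
\end{proof}

\subsection{The recursion at a curved phase}
From now on, all estimates are uniform for $\tau$ in a compact subset of $\cC$. Write $\nu=\nu(\tau)$ and $\phi'=\phi'(\tau)$. For $|y|\le k^2$, let $H_k(y)$ have law $\sH_t$ at $t=2^k(\tau+y\sqrt{\eps_k})$. Let $L$ be $0$ with probability $\gc$ and a unit exponential otherwise, independent of $Z$. Put
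\begin{align*}
y_\pm:=\frac y{\sqrt\gl}-\frac{\sqrt{\eps_k}}{\gl\phi'}L\pm\frac Z{\sqrt{2\nu}} .
\end{align*}

\begin{lemma}\label{lem:onestep}
Let $|y|\le(k+1)^2$, and condition $(L,Z)$ on $\{L\le k^2,\ |Z|\le k\}$, so that $|y_\pm|\le k^2$. The law of $H_{k+1}(y)$ is pointwise $1+O(\vt^k)$ times the law of
\begin{align*}
1+H_k(y_+)+H_k'(y_-),
\end{align*}
up to an error whose mass and first four moments are $O(e^{-ck^2})$. The same holds for $\sS_t$ in place of $\sH_t$, with $L=0$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat}, the split variable $v$ has density $1+O(\vt^k)$ times that of $Z/\sqrt{2\nu}$ on $\{|Z|\le k\}$. The remaining mass is $O(e^{-ck^2})$. This proves the statement for $\sS_t$.

Let $t$ be the time attached to $H_{k+1}(y)$, and let $\theta=\gc^{k+1}\phi'$. By~\eqref{eq:rec} and~\eqref{eq:quad},
\begin{align}\label{eq:exp}
\bigl(\Psi(t+u/\theta)/\Psi(t)\bigr)^\gc=(1+O(\vt^k))e^u,\qquad|u|\le2k^2 .
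\end{align}
The function $\Psi$ is convex, because $\Psi'(t)=\int F(t-a)\,\dd F(a)$ is nondecreasing. So~\eqref{eq:exp} may be differentiated in $u$, with a new $\vt$. The mixture in~\eqref{eq:hoprec} therefore takes $r=t-L/\theta$, with the stated accuracy. Moments of the errors are controlled by~\eqref{eq:hops}.
\end{proof}

\subsection{Means and variances}
Let $m_k(y):=\E H_k(y)$ and $\sigma_k^2:=\sup_{|y|\le k^2}\var H_k(y)$. We decompose
\begin{align*}
m_k(y)=c_{0,k}+c_{1,k}y+c_{2,k}y^2+r_k(y)+e_k(y),\qquad|y|\le k^2 .
\end{align*}
Here $r_k\in C^3(\dR)$ vanishes to second order at $0$, and $e_k$ is bounded and zero for $|y|>k^2$. At a fixed large initial level, put $e_k=m_k$. To pass to the next level, apply $w\mapsto1+\E[w(y_+)+w(y_-)]$ to the right side, with $(L,Z)$ unconditioned. The result is $C^3$. Its Taylor expansion at $0$ defines the $c_{i,k+1}$ and $r_{k+1}$. The function $e_{k+1}$ is what remains of $m_{k+1}$.

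Using supremum norms, set
\begin{align*}
X_k:=\|r_k'''\|+\|e_k\|,\qquad Y_k:=\sqrt{\eps_k}|c_{1,k}|+|c_{2,k}| .
\end{align*}
Gaussian smoothing of $e_k$ gives
\begin{equation}\label{eq:system}
\begin{aligned}
\|r_{k+1}'''\|&\le2\gl^{-3/2}\|r_k'''\|+C\|e_k\|,&c_{2,k+1}&=\gc^{-1}c_{2,k}+O(X_k),\\
c_{1,k+1}&=2\gl^{-1/2}c_{1,k}+O(\sqrt{\eps_k}|c_{2,k}|+X_k),\quad&c_{0,k+1}&=2c_{0,k}+O(1+X_k+Y_k).
\end{aligned}
\end{equation}
Let $D_k$ be $m_k(y_+)+m_k(y_-)$ minus its mean. The term linear in $Z$ cancels, so
\begin{align}\label{eq:D}
D_k=-\frac{\sqrt{\eps_k}\,c_{1,k}}{\gc\phi'}(L-\E L)+\frac{c_{2,k}}\nu(Z^2-1)+O\bigl(k^6X_k+k^4\sqrt{\eps_k}\,Y_k\bigr).
\end{align}
Lemma~\ref{lem:onestep} now gives
\begin{gather}
\|e_{k+1}\|\le C\vt^k(\sigma_k+Y_k+k^6X_k)+1,\label{eq:e}\\
\var H_{k+1}(y)=(1+O(\vt^k))\bigl(\E[\var H_k(y_+)+\var H_k(y_-)]+\E D_k^2\bigr)+O(e^{-ck^2}).\label{eq:var}
\end{gather}
In~\eqref{eq:var} the inner variances are conditional on $y_\pm$.

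Consider $\|e_k\|$, $\|r_k'''\|$, $Y_k$ and $k^{-6}\sigma_k$, in this order. They satisfy a linear system of inequalities. Its matrix converges to a triangular matrix with diagonal entries $0$, $2\gl^{-3/2}$, $1/\gc$ and $\sqrt2$. Let $\varrho=\max(1/\gc,\sqrt2)$. All four quantities are thus $O(\varrho_0^k)$ for every $\varrho_0>\varrho$. Insert this in~\eqref{eq:e} and then in the first bound of~\eqref{eq:system}. Since $2\gl^{-3/2}<1/\gc$, we get
\begin{align*}
X_k=O((\vt\varrho)^k).
\end{align*}
By~\eqref{eq:system}, $2^{-k}m_k(0)$ converges uniformly to a limit $\chi(\tau)$. This limit is continuous and satisfies $\chi(2\tau)=2\chi(\tau)$. Lemma~\ref{lem:apriori} gives $\chi(\tau)\asymp\tau$. We now distinguish two cases.

\medskip\noindent\textbf{The case $\ga<\sqrt2\,d$.} Here $1/\gc<\sqrt2$. So $Y_k$ and $m_k(0)-2^k\chi(\tau)$ are $O(\vt^k2^{k/2})$. By~\eqref{eq:var}, $w_k(y):=2^{-k}\var H_k(y)$ is bounded, and
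\begin{align*}
w_{k+1}(y)=\E w_k\bigl(y/\sqrt\gl+Z/\sqrt{2\nu}\bigr)+O(\vt^k).
\end{align*}
The shift by $L$ has been absorbed, since it changes the Gaussian law by $O(\vt^k)$ in total variation. Iterate from level $k$ down to level $\lfloor k/2\rfloor$. The resulting Gaussian law depends on $y$ only through a geometrically small shift of its mean. So $w_k$ has oscillation $O(\vt^k)$ on $[-k^2,k^2]$. Hence $w_k$ converges uniformly to a constant, which depends continuously on $\tau$. Call it $\tau\sigma(\tau)^2$.

This constant is positive. Indeed, \eqref{eq:var} gives $\inf w_{k+1}\ge(1-C\vt^k)\inf w_k-Ce^{-ck^2}$, and Lemma~\ref{lem:apriori} gives $\inf w_k\ge e^{-Ck}$ at any large starting level.

\medskip\noindent\textbf{The case $\ga\ge\sqrt2\,d$.} Here $\varrho=1/\gc$. By~\eqref{eq:system}, there are limits
\begin{align*}
\gc^kc_{2,k}\to\hat c_2,\qquad\gc^k\sqrt{\eps_k}\,c_{1,k}=\hat c_1+o(\sqrt{\eps_k}),
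\end{align*}
and $m_k(0)=2^k\chi(\tau)+O(\gc^{-k})$. Use the last estimate also at the centers $\tau+u$, where $u=y\sqrt{\eps_k}$ and $|y|\asymp k$. We get $\chi(\tau+u)=\chi(\tau)+\hat c_1u+\hat c_2u^2+o(u^2)$, uniformly. So $\chi$ is $C^2$, with $\chi'=\hat c_1$ and $\chi''=2\hat c_2$.

Put $\beta_k:=\gc^{k-1}\phi'(\tau)=\phi'(2^k\tau)/\gc$. Then~\eqref{eq:D} becomes
\begin{align}\label{eq:Dlim}
\beta_{k+1}D_k=-\frac{\sa}\gc(L-\E L)+\sbb(Z^2-1)+o(1)\quad\text{in }L^4 .
\end{align}
If $\ga>\sqrt2\,d$, then~\eqref{eq:var} gives $\sigma_k=O(\gc^{-k})$. If $\ga=\sqrt2\,d$, then $\var L=1-\gc^2=\gc^2$, and~\eqref{eq:var} gives $\beta_k^2\var H_k(y)=k(\sa^2+2\sbb^2)+o(k)$.

\subsection{The limit laws}
Fix $m$ and apply Lemma~\ref{lem:onestep} $m$ times. Up to $o(1)$ in total variation as $k\to\infty$,
\begin{align}\label{eq:tree}
H_k(y)-m_k(y)=\sum_{i=1}^{2^m}\bigl(H^{(i)}_{k-m}(y_i)-m_{k-m}(y_i)\bigr)+\sum_{j<m}\sum_{i=1}^{2^j}D^{(ji)}_{k-1-j}+O\bigl((\vt\varrho)^k\bigr).
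\end{align}
Each $D^{(ji)}$ uses its own independent pair $(L,Z)$. Given all these pairs, the terms of the first sum are independent and centered. The same decomposition holds for $\sS_t$, with $L=0$ at the root.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the preceding estimates with center $2^{-k}t_x$, so that $\beta_x=\beta_k$. Let $r(z)$ be as in~\eqref{eq:joint}. By~\eqref{eq:exp}, $\beta_x(r(z)-t_x)\to\log z$. The total mass in~\eqref{eq:joint} is $1-e^{-z}+o(1)$. Hence $\overline T_x\Rightarrow-G$.

\textbf{Parts (a) and (b).} Let $s_k=2^{k/2}$ in (a) and $s_k=(k2^k)^{1/2}$ in (b). Let $\mu_k$ be the supremum over $y$ of the fourth central moment of $H_k(y)$. Lemma~\ref{lem:onestep} and Minkowski's inequality give
\begin{align*}
\mu_{k+1}^{1/4}\le(1+o(1))(2\mu_k+6\sigma_k^4)^{1/4}+Cs_k .
\end{align*}
Thus $\mu_{k+1}\le3\mu_k+Cs_k^4$, and $\mu_k=O(s_k^4)$.

For fixed $m$, the second sum in~\eqref{eq:tree} is $o(s_k)$ in probability. Divide the first sum by $s_k$. Its terms have conditional fourth moments $O(4^{-m})$, and their variances add up to the deterministic limit found above. Let $k\to\infty$ and then $m\to\infty$. Lyapunov's theorem gives the stated Gaussian limit for $\sS_{r(z)}$, centered at its mean.

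That mean is $\chi(t_x)+o(s_k)$ for every fixed $z$. The limit thus does not depend on $z$, and~\eqref{eq:joint} gives joint convergence with independent coordinates.

\textbf{Part (c).} Now $2\gc^2<1$. After multiplication by $\beta_x$, the first sum in~\eqref{eq:tree} has variance $O((2\gc^2)^m)$. By~\eqref{eq:Dlim}, the law $\sS_{r(z)}$, centered at its mean and multiplied by $\beta_x$, converges to that of
\begin{align*}
\sbb\sum_{j\ge0}\gc^j\sum_{i=1}^{2^j}(Z_{ji}^2-1)-\frac{\sa}\gc\sum_{j\ge1}\gc^j\sum_{i=1}^{2^j}(L_{ji}-\E L).
\end{align*}
Let $E$ be a further independent unit exponential, and let $\varphi$ be the characteristic function of $E-1$. Then $L-\E L$ has characteristic function $\varphi(\xi)/\varphi(\gc\xi)$. Since $2\gc^2<1$, the following product telescopes:
\begin{align*}
\prod_{j\ge1}\Bigl[\frac{\varphi(\gc^j\xi)}{\varphi(\gc^{j+1}\xi)}\Bigr]^{2^j}=\varphi(\gc\xi)\prod_{j\ge0}\varphi(\gc^{j+1}\xi)^{2^j}.
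\end{align*}
So the limit has the law of $\Xi-\sa(E-1)$.

By the decomposition of $m_k$, the mean of $\sS_{r(z)}$ exceeds that of $\sS_{t_x}$ by $(\sa\log z+o(1))/\beta_x$. Define $m_x$ as the mean of $\sS_{t_x}$ plus $\sa/\beta_x$, so that $m_x=\chi(t_x)+O(1/\beta_x)$. Centered at $m_x$ and multiplied by $\beta_x$, the law $\sS_{r(z)}$ converges to that of $\Xi+\sa\log(ze^{-E})$. Since $e^{-E}$ is uniform on $(0,1)$, this law is
\begin{align*}
\frac1z\int_0^z\mathcal L(\Xi+\sa\log w)\,\dd w .
\end{align*}
Insert it in~\eqref{eq:joint} and exchange the integrals. We obtain, weakly,
\begin{align*}
\pr\bigl(T(0,x)\le r(z),\ \beta_x(H_x-m_x)\in\cdot\,\bigr)\to\int_0^ze^{-w}\mathcal L(\Xi+\sa\log w)\,\dd w .
\end{align*}
The variable $e^{-G}$ is a unit exponential. So this is the joint law of $(-G,-\sa G+\Xi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{vdBK85} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} 22 (1985).
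\bibitem{BvdH12} S.~Bhamidi and R.~van der Hofstad. Weak disorder asymptotics in the stochastic mean-field model of distance. \emph{Ann. Appl. Probab.} 22 (2012).
\bibitem{Bis04} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32 (2004).
\bibitem{BK21} M.~Biskup and A.~Krieger. Arithmetic oscillations of the chemical distance in long-range percolation on $\dZ^d$. arXiv:2112.12365.
\bibitem{BL19} M.~Biskup and J.~Lin. Sharp asymptotic for the chemical distance in long-range percolation. \emph{Random Structures Algorithms} 55 (2019).
\bibitem{Caf89} L.~Caffarelli. Interior a priori estimates for solutions of fully non-linear equations. \emph{Ann. of Math.} 130 (1989).
\bibitem{CD16} S.~Chatterjee and P.~S.~Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69 (2016).
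\bibitem{CD26} S.~Chatterjee and P.~S.~Dey. Scaling limit and universality for one-dimensional long-range first-passage metric in the linear-growth regime. arXiv:2610.37180.
\bibitem{CDK26} S.~Chatterjee, P.~S.~Dey and D.~Kim. Inhomogeneous long-range first-passage percolation in a random vertex environment. arXiv:2609.20422.
\bibitem{DK26} P.~S.~Dey and D.~Kim. Mean-field fluctuations for first-passage percolation with symmetric kernels. arXiv:2611.17234.
\bibitem{HF14} O.~Hallatschek and D.~S.~Fisher. Acceleration of evolutionary spread by long-range dispersal. \emph{Proc. Natl. Acad. Sci. USA} 111 (2014).
\bibitem{HW65} J.~M.~Hammersley and D.~J.~A.~Welsh. First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In \emph{Bernoulli--Bayes--Laplace Anniversary Volume}, Springer, 1965.
\bibitem{vdHL} R.~van der Hofstad and B.~Lodewijks. Long-range first-passage percolation on the torus. arXiv:2311.16088.
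\bibitem{Jan99} S.~Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. \emph{Combin. Probab. Comput.} 8 (1999).
\bibitem{JN08} S.~Janson and R.~Neininger. The size of random fragmentation trees. \emph{Probab. Theory Related Fields} 142 (2008).
\bibitem{New95} C.~M.~Newman. A surface view of first-passage percolation. In \emph{Proc. ICM (Z\"urich, 1994)}, Birkh\"auser, 1995.
\bibitem{Sta69} R.~M.~Starr. Quasi-equilibria in markets with non-convex preferences. \emph{Econometrica} 37 (1969).
\bibitem{Tho63} A.~C.~Thompson. On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} 14 (1963).
\bibitem{Tra10} P.~Trapman. The growth of the infinite long-range percolation cluster. \emph{Ann. Probab.} 38 (2010).
\end{thebibliography}
\end{document}
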